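\documentclass{amsart}

\usepackage{amsthm}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\forces}{\Vdash}
\newcommand{\analytic}{{\mathbf{\Sigma}_1^1}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\AD}{\mathsf{AD}}
\newcommand{\AC}{\mathsf{AC}}
\newcommand{\DC}{\mathsf{DC}}
\newcommand{\ON}{\mathrm{ON}}
\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\WO}{\mathrm{WO}}
\newcommand{\Coll}{\mathrm{Coll}}
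\newcommand{\ot}{\mathrm{ot}}
\newcommand{\rk}{\mathrm{rank}}
\newcommand{\rest}{\upharpoonright}

\begin{document}

\title{The Generic Kunen Inconsistency Below $\Theta$ Under the Axiom of Determinacy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
$\ZF + \AD$ proves that if $G$ is set generic over $V$ and $j : V \rightarrow V[G]$ is an elementary embedding which is amenable to $V[G]$, then $G$ adds no reals and $j$ is the identity below $\Theta$. In particular, no such embedding has critical point $\omega_1$, which settles the main case of a question of Ikegami and Trang. The same holds for sufficiently long embeddings between rank initial segments of $V$ and $V[G]$, although such embeddings with critical point $\omega_1$ are consistent with $\ZFC$ relative to large cardinals.
\end{abstract}

\maketitle

\section{Introduction}\label{introduction}

Kunen \cite{Kunen} showed that $\ZFC$ refutes the existence of a nontrivial elementary embedding $j : V \rightarrow V$. His theorem survives the passage to a forcing extension: by results of Woodin and of Hamkins, Kirmayer, and Perlmutter \cite{HKP}, if $G$ is set generic over $V$, then there is no nontrivial elementary $j : V[G] \rightarrow V$ or $j : V \rightarrow V[G]$ with $(V[G],\in,j) \models \ZFC$. These proofs use the axiom of choice, $\AC$, to split stationary sets. Without $\AC$, Schlutzenberg \cite[Section 2]{Schlutzenberg} ruled out $j : V[G] \rightarrow V$ whenever $G$ adds a set of ordinals, and he asked about the direction $j : V \rightarrow V[G]$.

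The best understood alternative to $\AC$ is the axiom of determinacy. Let $\reals$ be the Baire space ${}^\omega\omega$. $\AD$ asserts that in every game of length $\omega$ in which Player 1 and Player 2 alternately play integers, one of them has a winning strategy. Its influence extends up to $\Theta$, the least nonzero ordinal onto which $\reals$ can not be mapped.

It is difficult for a forcing to preserve $\AD$. Chan and Jackson \cite{ChanJackson} showed that $\AD$ is destroyed by every nontrivial wellorderable forcing of size less than $\Theta$ and, if $\Theta$ is regular, by every nontrivial forcing which is a surjective image of $\reals$. Ikegami and Trang \cite{IkegamiTrang}, who began this subject, removed the regularity assumption. They explain that their interest in the preservation of $\AD$ came from the following question.

\begin{question}\label{main question}
(Ikegami and Trang, \cite[Section 1]{IkegamiTrang}) Can there be a set generic $G$ over $V$ and an elementary embedding $j : V \rightarrow V[G]$ which moves an ordinal, with $(V[G],\in,j) \models \ZF + \AD$? In particular, can the critical point of $j$ be $\omega_1^V$?
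\end{question}

They single out the case of $\omega_1^V$, in which $G$ has to add reals. The following examples show what a negative answer has to contend with.

First, Woodin showed that $\ZF + \AD$ is consistent with a nontrivial elementary $j : V \rightarrow V[G]$ which fixes every ordinal (see \cite[Section 1]{IkegamiTrang}). So $\AD$ does not refute all generic embeddings of the universe.

Second, assume $\ZFC$ and let $i : V_\mu \rightarrow V_\mu$ be an elementary embedding with critical point $\kappa$, where $\mu$ is a limit ordinal. Collapse $\kappa$ to become $\omega_1$ by a generic $g$, and then collapse $i(\kappa)$ to become $\omega_1$ by a generic $G$. Then $i$ lifts to an amenable elementary embedding of the $\ZFC$ model $V_\mu[g]$ into its set generic extension $V_\mu[g][G]$, and its critical point is the $\omega_1$ of $V_\mu[g]$.

Third, $\AD$ is compatible with an elementary embedding of an inner model $M$ into the universe with critical point $\omega_1^M$, as long as the universe is not required to be generic over $M$. The last two examples are verified in Section \ref{necessity}.

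This paper answers the second part of Question \ref{main question} negatively and excludes every other critical point below $\Theta$. Neither $\AD^+$ nor $\DC_\reals$ is assumed, and there is no restriction on the forcing or on the form of $V$. The replacement axiom for formulas mentioning $j$ is not needed either, because the argument uses only a set sized piece of $j$. An uncountable cardinal $\eta$ is called a strong limit if no $V_\beta$ with $\beta < \eta$ maps onto $\eta$. The main results are:

\medskip\noindent\textbf{Theorem \ref{main theorem}.}
\textit{Assume $\ZF + \AD$. Let $G$ be $\bbP$-generic over $V$, let $\nu$ be a limit ordinal, and let $j : V_\nu \rightarrow V[G]_{\nu'}$ be an elementary embedding in $V[G]$. Suppose there is a $\lambda < \nu$ so that $\rk(\bbP) < j(\lambda)$ and the strong limits between $j(\lambda)$ and $\nu$ have order type greater than $\omega_2^V$. Then $\reals^V = \reals^{V[G]}$, and $j$ fixes every set of reals and every ordinal below $\Theta^V$.}

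\medskip\noindent\textbf{Corollary \ref{global version}.}
\textit{Suppose $G$ is set generic over $V$, $j : V \rightarrow V[G]$ is elementary, and $(V[G],\in,j) \models \ZF + \AD$. Then $G$ adds no reals and $j$ is the identity below $\Theta^V$. In particular, $\omega_1^V$ is not the critical point of $j$.}

\medskip
By the second example, Theorem \ref{main theorem} fails if $\AD$ is replaced by $\AC$. Critical points at or above $\Theta$ are not excluded here. When $G$ is trivial, that part of Question \ref{main question} is the problem of whether $\AD$ is consistent with a Reinhardt cardinal.

The proof looks downward from $V$. If $G$ adds a real, then $V[G]$ has a ground which omits a real. By elementarity, $V$ has such a ground $N$ as well, at least locally. The contradiction comes from two results about $N$. The first is a theorem of $\ZF$.

\medskip\noindent\textbf{Theorem \ref{recovering j}} (informally)\textbf{.}
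\textit{If $N$ is a ground of $V$ and the domain of $j$ is long enough relative to the forcings involved and to the ordinal $\alpha$, then $j \rest \alpha \in j(N)$.}

\medskip\noindent\textbf{Theorem \ref{regular in N}} (informally)\textbf{.}
\textit{Assume $\ZF + \AD$. If a transitive model $N$ omits a real, then there is a real $z$ so that every countable ordinal which is regular in $L[z]$ is regular in $N$.}

\medskip
Let $\kappa = \omega_1^V$ and $\alpha = (\kappa^+)^{L[z]}$. The second result makes $\alpha$ regular in $j(N)$. Since $\alpha$ has cofinality $\omega$ in $V$, the first result makes $\alpha$ singular in $j(N)$.

Under $\AC$, conclusions like that of Theorem \ref{recovering j} are obtained by approximation arguments, as in Hamkins \cite{Hamkins}, or by splitting stationary sets, as in Usuba's work on grounds and hyper-huge cardinals \cite{Usuba}. Schlutzenberg \cite[Section 2]{Schlutzenberg} used a choiceless count of order types to show that $j \rest \alpha \in V$ when $j : V[G] \rightarrow M \subseteq V$, and the same kind of counting is used here. The new difficulty is that neither of $N$ and $j(N)$ is known to contain the other, and the proof in \cite{Usuba} that two grounds have a common ground requires $\AC$. This is overcome by counting in all coordinates of a product at once. Theorem \ref{regular in N} combines a Solovay game with the coding of a real by the oscillation of three sets of ordinals. This coding is due to Gitik \cite{Gitik}, and its use with three generic collapses is due to Veli\v{c}kovi\'c and Woodin \cite{VelickovicWoodin}. Theorem \ref{regular in N} takes the place of the lemma of \cite{ChanJackson} that a forcing with the ground club property at a partition cardinal adds no reals.

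\section{Local Grounds}\label{local grounds}

This section and the next use only $\ZF$. Throughout, $\bbP \in V$ is a forcing, $G \subseteq \bbP$ is $\bbP$-generic over $V$, and $W$ is a transitive model of $\ZF$ with $V \subseteq W \subseteq V[G]$. The main case is $W = V[G]$, but $W$ could also be a symmetric extension. $V_\beta$ and $W_\beta$ are the rank initial segments of $V$ and $W$. The order type of a set of ordinals $A$ is $\ot(A)$, and $j[X]$ is the pointwise image of $X$.

\begin{definition}\label{strong limit}
A strong limit is an uncountable cardinal $\eta$ such that for all $\beta < \eta$, there is no surjection of $V_\beta$ onto $\eta$.
\end{definition}

$\ZF$ proves that there is a proper class of strong limits.

\begin{fact}\label{small unions}
Let $\eta$ be a strong limit and let $I$ be a set of rank less than $\eta$.

\noindent (1) If a set of ordinals $A$ is a surjective image of $I$, then $\ot(A) < \eta$.

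\noindent (2) If $\beta < \eta$ and $\langle A_p : p \in I\rangle$ is a family of sets of ordinals of order type less than $\beta$, then $\ot(\bigcup_{p \in I} A_p) < \eta$.
\end{fact}

\begin{proof}
If (1) failed, then $I$ would map onto $\eta$. For (2), send $(p,\xi)$ to the $\xi^\text{th}$ element of $A_p$ when there is one. This maps a subset of $I \times \beta$ onto the union, so (1) applies.
\end{proof}

\begin{fact}\label{same strong limits}
$V$ and $W$ have the same strong limits above $\rk(\bbP)$.
\end{fact}

\begin{proof}
Being a strong limit is downward absolute. So it is enough to show that a strong limit $\eta > \rk(\bbP)$ of $V$ is a strong limit of $V[G]$. In $V$, let $T_0 = \emptyset$ and $T_{\beta + 1} = \mathscr{P}(T_\beta \times \bbP)$, and take unions at limits. Every element of $V[G]_\beta$ has a name in $T_\beta$, and $T_\beta \times \bbP$ has rank less than $\eta$ if $\beta < \eta$. Suppose $\beta < \eta$ and $\dot f[G]$ maps $V[G]_\beta$ onto $\eta$. Send $(\sigma,p) \in T_\beta \times \bbP$ to $\xi$ if $p$ forces that $\dot f$ is a function into $\check\eta$ and $\dot f(\sigma) = \check \xi$. This is a partial surjection onto $\eta$ in $V$, contrary to Fact \ref{small unions}. Since $\beta \subseteq V[G]_\beta$, this also shows that $\eta$ remains a cardinal.
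\end{proof}

The usual proof that a ground model is definable in its extensions uses $\AC$. The next definition isolates the properties of a rank initial segment of a ground which will be needed. It is first order, so it can be transferred by an elementary embedding.

\begin{definition}\label{Q ground}
A transitive set $N$ is adequate if and only if $N$ is a model of Zermelo set theory (without choice) and the increasing enumeration of every set of ordinals in $N$ belongs to $N$. The height of $N$ is $N \cap \ON$.

Let $N$ be adequate and $Q \in N$. $N$ is a $Q$-ground if and only if the following hold.

\noindent (1) For each ordinal $\gamma \in N$, the set of strong limits $\eta$ with $\rk(Q) < \eta < \gamma$ belongs to $N$.

\noindent (2) For each $X \in N$ and each $A \subseteq X$, there is a function $F \in N$ with domain $Q$ so that
$$A = \bigcup\{F(p) : p \in Q \wedge F(p) \subseteq A\}.$$
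\end{definition}

In (1) and (2), the strong limits and the sets $A$ are those of the universe in which the definition is applied. An adequate set computes order types correctly. If $\nu > \omega$ is a limit ordinal and $N \in V_\nu$, then ``$N$ is a $Q$-ground'' is absolute between $V_\nu$ and $V$.

\begin{fact}\label{V is a ground}
Let $\theta > \omega$ be a limit ordinal with $\bbP \in V_\theta$. Then $W \models$ ``$V_\theta$ is a $\bbP$-ground''.
\end{fact}

\begin{proof}
$V_\theta$ is adequate, and (1) follows from Fact \ref{same strong limits}. Suppose $X \in V_\theta$ and $A = \dot A[G] \subseteq X$. Let $F(p) = \{x \in X : p \forces_\bbP \check x \in \dot A\}$. Then $F \in V_\theta$ and $A = \bigcup_{p \in G} F(p)$, which gives (2).
\end{proof}

\begin{lemma}\label{covering}
Let $N$ be a $Q$-ground, let $\gamma \in N$ be an ordinal, and let $\langle b_i : i < \alpha\rangle \in N$ be a sequence of ordinals. For $i < \alpha$, let $c_i$ be a strong limit greater than $b_i$ and $\rk(Q)$. Suppose $\langle Z_i : i < \alpha\rangle$ is a sequence of subsets of $\gamma$ with $\ot(Z_i) < b_i$. Then there is a sequence $\langle Z_i' : i < \alpha\rangle \in N$ with $Z_i \subseteq Z_i' \subseteq \gamma$ and $\ot(Z_i') < c_i$.
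\end{lemma}

\begin{proof}
Let $F \in N$ be given by Definition \ref{Q ground} (2) for $A = \{(i,\xi) : \xi \in Z_i\} \subseteq \alpha \times \gamma$. Let $F(p)_i = \{\xi < \gamma : (i,\xi) \in F(p)\}$ and
$$Z_i' = \bigcup\{F(p)_i : p \in Q \wedge \ot(F(p)_i) < b_i\}.$$
The sequence $\langle Z_i' : i < \alpha\rangle$ belongs to $N$, and $\ot(Z_i') < c_i$ by Fact \ref{small unions}. If $\xi \in Z_i$, then there is a $p$ with $(i,\xi) \in F(p) \subseteq A$. Since $F(p)_i \subseteq Z_i$, it has order type less than $b_i$. Hence $\xi \in Z_i'$.
\end{proof}

\section{Recovering an Embedding Inside a Ground}\label{recovering}

This section will show that the image of a ground under a generic embedding contains the action of the embedding on an initial segment of the ordinals. The idea is to take a product $D \in N$ of rapidly growing ordinals and to examine the projections of $j[D]$ onto its coordinates. The size of these projections jumps at the coordinates in the range of $j$. The set $j[D]$ need not belong to $j(N)$, but some piece of it in $j(N)$ exhibits all the same jumps.

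\begin{definition}\label{generic embedding}
A generic embedding is an elementary embedding $j : V_\nu \rightarrow W_{\nu'}$ such that $j \in W$ and $\nu,\nu' > \omega$ are limit ordinals.
\end{definition}

Below, $4i$ denotes the ordinal product $4 \cdot i$. Thus $4(i + 1) = 4i + 4$, and $4i = i$ if $i$ is a limit ordinal.

\begin{theorem}\label{recovering j}
Assume $\ZF$. Let $j : V_\nu \rightarrow W_{\nu'}$ be a generic embedding. Suppose that in $V$, $N \in V_\nu$ is a $Q$-ground of height $\theta$. Let $\lambda < \nu$ be such that $\rk(Q) < \lambda$ and $\rk(\bbP) < j(\lambda)$. Let $\alpha$ be an ordinal such that the strong limits in the interval $(j(\lambda),\theta)$ have order type greater than $4\alpha$. Then $j \rest \alpha \in j(N)$.
\end{theorem}

\begin{proof}
By elementarity, in $W$ the set $j(N)$ is a $j(Q)$-ground of height $j(\theta) \geq \theta$. Each of $\bbP$, $Q$, and $j(Q)$ has rank less than $j(\lambda)$.

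Let $\langle \eta_\xi : \xi \leq 4\alpha\rangle$ enumerate the first $4\alpha + 1$ strong limits above $j(\lambda)$. All of them are less than $\theta$. By Fact \ref{same strong limits}, this sequence is the same whether it is computed in $V$ or in $W$. So by Definition \ref{Q ground} (1), it belongs to both $N$ and $j(N)$. For $i < \alpha$, let
$$a_i = \eta_{4i + 1}, \qquad b_i = \eta_{4i + 2}, \qquad c_i = \eta_{4i + 3}, \qquad d_i = \eta_{4i + 4}.$$
These four sequences also belong to $N$ and to $j(N)$. Let $D$ be the set of functions $f \in N$ with domain $\alpha$ such that $f(i) < d_i$ for all $i < \alpha$. Then $D \in N$.

\medskip
Claim 1: If $i < \alpha$ and $k < j(i)$, then $\ot(\{j(f)(k) : f \in D\}) < a_i$.

Let $f \in D$. Since $k < j(i)$, one has $j(f)(k) = j(f \rest i)(k)$. Also $f \rest i \subseteq \eta_{4i} \times \eta_{4i}$, so $f \rest i \in V_{\eta_{4i} + 1}$. As $j \in W$, the set in the claim is a surjective image in $W$ of a subset of $V_{\eta_{4i} + 1}$. Since $a_i$ is a strong limit of $W$ above $\eta_{4i}$, Claim 1 follows from Fact \ref{small unions}.

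\medskip
Claim 2: There is an $E \in j(N)$ so that $E \subseteq j[D]$ and for all $i < \alpha$, $\ot(\{h(j(i)) : h \in E\}) \geq a_i$.

Work in $W$. Since $j[D] \subseteq j(D) \in j(N)$, there is a function $F \in j(N)$ with domain $j(Q)$ so that
$$j[D] = \bigcup_{p \in I} F(p), \qquad \text{where } I = \{p \in j(Q) : F(p) \subseteq j[D]\}.$$
For $p \in I$ and $i < \alpha$, let
$$B(p,i) = \{f(i) : f \in D \wedge j(f) \in F(p)\}.$$
Note that $\{h(j(i)) : h \in F(p)\} = j[B(p,i)]$, which has the same order type as $B(p,i)$. So it suffices to find a single $p \in I$ with $\ot(B(p,i)) \geq a_i$ for all $i < \alpha$. Let
$$Z_i = \bigcup\{B(p,i) : p \in I \wedge \ot(B(p,i)) < a_i\}.$$
Then $Z_i \subseteq \eta_{4\alpha}$, and $\ot(Z_i) < b_i$ by Fact \ref{small unions}.

By Fact \ref{V is a ground}, Lemma \ref{covering} can be applied in $W$ to the $\bbP$-ground $V_\theta$. It gives $\langle Z_i' : i < \alpha\rangle \in V$ with $Z_i \subseteq Z_i' \subseteq \eta_{4\alpha}$ and $\ot(Z_i') < c_i$. Now apply Lemma \ref{covering} in $V$ to the $Q$-ground $N$. It gives $\langle Z_i'' : i < \alpha\rangle \in N$ with $Z_i' \subseteq Z_i''$ and $\ot(Z_i'') < d_i$.

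Define $f(i) = \min(d_i \setminus Z_i'')$. Then $f \in N$ and so $f \in D$. Pick $p \in I$ with $j(f) \in F(p)$. For every $i < \alpha$, one has $f(i) \in B(p,i) \setminus Z_i$. By the definition of $Z_i$, this means that $\ot(B(p,i)) \geq a_i$. So $E = F(p)$ witnesses Claim 2.

\medskip
By the two claims, for each $i < \alpha$,
$$j(i) = \min\{k < j(\alpha) : \ot(\{h(k) : h \in E\}) \geq a_i\}.$$
The parameters $E$, $j(\alpha)$, and $\langle a_i : i < \alpha\rangle$ belong to the adequate set $j(N)$. Hence $j \rest \alpha \in j(N)$ by separation.
\end{proof}

\section{Models Which Omit a Real}\label{omitting a real}

This section does not involve embeddings. It will show that under $\AD$, a model which omits a real must regard many countable ordinals as regular. The model is not assumed to satisfy $\AC$, and it may have uncountably many reals.

Recall that $\ZF + \AD$ proves countable choice for sets of reals, that every wellorderable set of reals is countable, and that $z^\sharp$ exists for every real $z$. See \cite{Kanamori} Sections 27 and 28.

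\begin{fact}\label{successors in Lz}
Suppose $z \in \reals$ and $z^\sharp$ exists. For every infinite cardinal $\kappa$, the ordinal $(\kappa^+)^{L[z]}$ has cofinality $\omega$ and cardinality $\kappa$.
\end{fact}

\begin{proof}
This is standard. It suffices to argue in $L[z^\sharp]$, which satisfies $\ZFC$. Let $\langle \iota_n : n \in \omega\rangle$ be the first $\omega$ Silver indiscernibles for $L[z]$ above $\kappa$. Let $X_n$ be the set of ordinals below $(\kappa^+)^{L[z]}$ which are definable in $L_{\iota_n}[z]$ from $z$, $\iota_0, \dots, \iota_{n - 1}$, and ordinals $\leq \kappa$. Each $X_n$ belongs to $L[z]$ and has size $\kappa$ there, so it is bounded in $(\kappa^+)^{L[z]}$. By remarkability, $\bigcup_{n \in \omega} X_n = (\kappa^+)^{L[z]}$.
\end{proof}

\begin{definition}\label{singular in N}
Let $\alpha$ be a limit ordinal. A set $a$ singularizes $\alpha$ if and only if $a$ is a cofinal subset of $\alpha$ and $\ot(a) < \alpha$. One says that $\alpha$ is singular in $N$ if and only if some $a \in N$ singularizes $\alpha$.
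\end{definition}

\begin{theorem}\label{regular in N}
Assume $\ZF + \AD$. Let $N$ be an adequate set with $\reals \not\subseteq N$. Then there is a $z \in \reals$ so that no $\alpha < \omega_1$ which is an uncountable regular cardinal of $L[z]$ is singular in $N$.
\end{theorem}

\begin{proof}
Let $\WO$ be the set of reals which code wellorderings of subsets of $\omega$, and let $\|x\|$ be the length of $x \in \WO$. A code is a real which represents a pair $(w,b)$, where $w \in \WO$ and $b$ is a subset of the field of $w$. It codes the set of ranks in $w$ of the elements of $b$. Regard each real $y$ as a sequence of reals $\langle y_n : n \in \omega\rangle$.

For $\delta < \omega_1$, say that $y$ is good for $\delta$ if every $y_n$ codes a set in $N$, and every $\alpha \leq \delta$ which is singular in $N$ is singularized by the set coded by some $y_n$. By countable choice for sets of reals, for each $\delta < \omega_1$ there is a real which is good for $\delta$.

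Consider the game in which Player 1 produces $x \in \reals$, Player 2 produces $y \in \reals$, and Player 2 wins if and only if $x \notin \WO$ or $y$ is good for $\|x\|$. Suppose Player 1 had a winning strategy. The reals $x$ produced by this strategy form a $\analytic$ subset of $\WO$, so their lengths are bounded by some $\delta < \omega_1$. Player 2 defeats the strategy by playing a real which is good for $\delta$. Thus Player 2 has a winning strategy. Let $z$ be a real coding it.

Suppose toward a contradiction that $\alpha < \omega_1$ is an uncountable regular cardinal of $L[z]$ and is singular in $N$. For $x \in \WO$ with $\|x\| = \alpha$, let $y$ be the response of $z$ to $x$, let $n$ be least such that $y_n$ codes a set which singularizes $\alpha$, and let $a(x)$ be this set. Then $a(x) \in N$. The definition of $a(x)$ does not mention $N$, and it is absolute to every inner model containing $z$ and $x$.

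Let $\bbC = {}^{<\omega}\alpha$, ordered by reverse extension. A surjection $h : \omega \rightarrow \alpha$ determines an $x_h \in \WO$ of length $\alpha$, by ordering $\{n : (\forall m < n)(h(m) \neq h(n))\}$ according to the values of $h$. Let $\dot a \in L[z]$ be a $\bbC$-name for $a(x_h)$, where $h$ is the generic surjection. (Let it name $\emptyset$ should $a(x_h)$ be undefined.) For the rest of the proof, forcing is with $\bbC$ over $L[z]$. Since $\mathscr{P}(\bbC) \cap L[z]$ is countable in $V$, every condition extends to an $L[z]$-generic $h \in V$. For each such $h$, the set $\dot a[h]$ belongs to $N$ and singularizes $\alpha$. In particular, $1_\bbC \forces$ ``$\dot a$ singularizes $\check\alpha$''.

\medskip
Claim: For each $p \in \bbC$, there is a $\beta(p) < \alpha$ so that for all $\beta < \alpha$, some $q \leq p$ forces $\dot a \cap [\beta(p),\beta) = \emptyset$.

Suppose this fails for $p$. Then for each $\xi < \alpha$, there is a least $g(\xi) < \alpha$ so that $p \forces \dot a \cap [\xi,g(\xi)) \neq \emptyset$. The function $g$ belongs to $L[z]$, where $\alpha$ is regular. So there is an increasing $\alpha$-sequence of disjoint intervals of the form $[\xi,g(\xi))$. Then $p \forces \ot(\dot a) = \check\alpha$, which is impossible. This proves the claim. Let $\beta(p)$ denote the least ordinal with this property.

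\medskip
Since $\reals \not\subseteq N$, there is an $r \in {}^\omega 2 \setminus N$. Note that $r$ is not eventually constant. Define $e : \omega \rightarrow 3$ by $e(2n) = 2$ and $e(2n + 1) = r(n)$. Then $e$ takes each of its three values infinitely often, and $e(n) \neq e(n + 1)$ for all $n$. Let $\langle D_n : n \in \omega\rangle$ enumerate the dense open subsets of $\bbC$ in $L[z]$, and let $\langle \alpha_n : n \in \omega\rangle$ be cofinal in $\alpha$.

One now builds increasing ordinals $\beta_n < \alpha$ and, for each $k < 3$, decreasing conditions $p^k_n$. Let $m(k,n)$ be the least $m \leq n$ so that $e$ does not take the value $k$ on $[m,n)$. The construction will maintain
$$\beta(p^k_n) \leq \beta_{m(k,n)}.$$
Let $p_0^k = 1_\bbC$ and $\beta_0 = \beta(1_\bbC)$. At stage $n$, let $k = e(n)$, and let $p_{n + 1}^{l} = p_n^{l}$ for $l \neq k$. By the claim and the displayed inequality, $p_n^k$ has an extension which forces
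$$\dot a \cap [\beta_{m(k,n)},\beta_n) = \emptyset.$$
Extend this further to a condition $p_{n + 1}^k \in D_0 \cap \dots \cap D_n$ which forces $\check\xi \in \dot a$ for some $\xi \geq \beta_n$. Let $\beta_{n + 1} < \alpha$ be greater than $\xi$, $\alpha_n$, and $\beta(p_{n + 1}^k)$. Since $m(k,n + 1) = n + 1$ and $m(l,n+1) = m(l,n)$ for $l \neq k$, the inequality is maintained. All choices are made from wellordered sets.

For $k < 3$, $h_k = \bigcup_{n \in \omega} p_n^k$ is $L[z]$-generic, so $a_k = \dot a[h_k]$ belongs to $N$. The intervals $J_n = [\beta_n,\beta_{n + 1})$ partition $[\beta_0,\alpha)$. Stage $n$ ensures that $a_{e(n)} \cap J_n \neq \emptyset$. Suppose $k \neq e(n)$, and let $n' > n$ be least with $e(n') = k$. Then $m(k,n') \leq n$, so stage $n'$ ensures that $a_k \cap J_n = \emptyset$.

Let $A = (a_0 \cup a_1 \cup a_2) \setminus \beta_0$ and $\xi_n = \min(A \cap J_n)$. Each element of $A$ lies in exactly one $a_k$. Since consecutive values of $e$ differ, an ordinal $\xi \in A \cap a_k$ is one of the $\xi_n$ if and only if for every $\xi' \in a_k \cap [\beta_0,\xi)$, there is an element of $A \setminus a_k$ between $\xi'$ and $\xi$. So $\{\xi_n : n \in \omega\} \in N$, and its increasing enumeration belongs to $N$ as well. As $e(n)$ is the unique $k$ with $\xi_n \in a_k$, one has $e \in N$. Hence $r \in N$. Contradiction.
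\end{proof}

Veli\v{c}kovi\'c and Woodin \cite{VelickovicWoodin} proved the following for inner models whose set of reals is analytic or, assuming large cardinals, projective. Under $\AD$, no definability assumption is needed.

\begin{corollary}\label{correct omega1}
Assume $\ZF + \AD$. If $N$ is adequate and every countable ordinal is countable in $N$, then $\reals \subseteq N$.
\end{corollary}

\begin{proof}
For every real $z$, the ordinal $\omega_1^{L[z]}$ is countable and is therefore singular in $N$. Apply Theorem \ref{regular in N}.
\end{proof}

\section{Generic Embeddings Under $\AD$}\label{under AD}

\begin{definition}\label{long}
A generic embedding $j : V_\nu \rightarrow W_{\nu'}$ is long if and only if there is a $\lambda < \nu$ so that $\rk(\bbP) < j(\lambda)$ and the strong limits in the interval $(j(\lambda),\nu)$ have order type greater than $\omega_2^V$.
\end{definition}

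\begin{theorem}\label{main theorem}
Assume $\ZF + \AD$. Let $j : V_\nu \rightarrow W_{\nu'}$ be a long generic embedding. Then $\reals^V = \reals^W$, and $j$ fixes every set of reals and every ordinal below $\Theta^V$.
\end{theorem}

\begin{proof}
Let $\lambda$ witness that $j$ is long. Let $\theta < \nu$ be a limit ordinal such that the strong limits in $(j(\lambda),\theta)$ have order type $\omega_2^V$. Let $\kappa = \omega_1^V$. By elementarity, $W \models \AD$, $j(\kappa) = \omega_1^W$, and $j$ fixes each real of $V$.

Suppose $\reals^V \neq \reals^W$. Corollary \ref{correct omega1}, applied in $W$ to $V_\theta$, shows that $\kappa < \omega_1^W = j(\kappa)$.

By Fact \ref{V is a ground}, $\bbP$ and $V_{j(\theta)}$ witness that $W_{\nu'}$ satisfies the following statement: there are a set $Q$ of rank less than $j(\lambda)$ and a $Q$-ground of height $j(\theta)$ which does not contain every real. By elementarity, in $V$ there are a set $Q$ of rank less than $\lambda$ and a $Q$-ground $N \in V_\nu$ of height $\theta$ with $\reals^V \not\subseteq N$.

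Let $z \in \reals^V$ be given by Theorem \ref{regular in N} for $N$. The conclusion of that theorem is unchanged if $L[z]$ is replaced by $L_{\omega_1}[z]$, so it can be expressed in $V_\nu$. Since $j(z) = z$, elementarity gives:
\begin{equation}\label{transferred}
\text{No uncountable regular cardinal of $L[z]$ below $j(\kappa)$ is singular in $j(N)$.} \tag{$*$}
\end{equation}

Let $\alpha = (\kappa^+)^{L[z]}$. By Fact \ref{successors in Lz}, $\alpha$ has cardinality $\kappa$ and cofinality $\omega$ in $V$. In particular, $4\alpha = \alpha < \omega_2^V$. So Theorem \ref{recovering j} applies, and
$$j \rest \alpha \in j(N).$$
Since $\kappa$ is countable in $W$, so is $\alpha$. Thus $\alpha < j(\kappa) < j(\alpha)$. Since $\alpha$ has cofinality $\omega$ in $V$, the set $j[\alpha]$ is cofinal in $j(\alpha)$. It has order type $\alpha$ and belongs to $j(N)$. Hence $j(\alpha)$ is singular in $j(N)$.

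By elementarity, some $a \in N$ singularizes $\alpha$. Both $j(a)$ and $j \rest \alpha$ belong to $j(N)$, so
$$a = \{\xi < \alpha : j(\xi) \in j(a)\} \in j(N).$$
Therefore $\alpha$ is singular in $j(N)$. This contradicts (\ref{transferred}).

It has been shown that $\reals^V = \reals^W$. If $A \in \mathscr{P}(\reals)^V$, then $j(A) \subseteq \reals^V$ and $j$ fixes each real, so $j(A) = A$. If $0 < \beta < \Theta^V$, let $\preceq$ be a prewellordering of $\reals$ in $V$ of length $\beta$. Then $j(\beta)$ is the length of $j(\preceq) = {\preceq}$, so $j(\beta) = \beta$.
\end{proof}

An elementary embedding $j : V \rightarrow W$ is amenable if and only if $j \rest V_\nu \in W$ for every ordinal $\nu$. This holds whenever $(W,\in,j) \models \ZF$.

\begin{corollary}\label{global version}
Suppose $G$ is set generic over $V$, $j : V \rightarrow V[G]$ is elementary, and $(V[G],\in,j) \models \ZF + \AD$. Then $G$ adds no reals and $j$ is the identity below $\Theta^V$. In particular, $\omega_1^V$ is not the critical point of $j$.

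In fact, if $W \models \AD$ and $j : V \rightarrow W$ is any amenable elementary embedding, then $\reals^V = \reals^W$ and $j$ is the identity below $\Theta^V$.
\end{corollary}

\begin{proof}
$V \models \AD$ by elementarity. Let $\lambda > \rk(\bbP)$. For every sufficiently large limit ordinal $\nu$, $\lambda$ witnesses that $j \rest V_\nu : V_\nu \rightarrow W_{j(\nu)}$ is a long generic embedding. Apply Theorem \ref{main theorem}.
\end{proof}

\begin{corollary}\label{sets of reals}
Assume $\ZF + \AD$. Let $j : V_\nu \rightarrow W_{\nu'}$ be a long generic embedding. If $\mathscr{P}(\reals)^V \neq \mathscr{P}(\reals)^W$, then $\Theta^V < \Theta^W$, the critical point of $j$ is $\Theta^V$, and $\Theta^V$ is regular in $V$.
\end{corollary}

\begin{proof}
Let $B \in W \setminus V$ be a set of reals. Since $V$ and $W$ have the same reals, $B$ is not Wadge reducible to any set in $V$. By Wadge's lemma in $W$, every set of reals in $V$ is Wadge reducible to $B$. So in $W$, there is a surjection of $\reals$ onto $\Theta^V$. Thus $\Theta^V < \Theta^W = j(\Theta^V)$, and $\Theta^V$ is the critical point by Theorem \ref{main theorem}. If $f \in V$ mapped some $\beta < \Theta^V$ cofinally into $\Theta^V$, then $j(f) = f$ would be cofinal in $j(\Theta^V)$, which is impossible.
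\end{proof}

In the natural models of determinacy, the remaining critical points are excluded by known results.

\begin{corollary}\label{natural models}
Assume $\mathsf{ZF + AD + V = L(\reals)}$ or $\mathsf{ZF + AD^+ + V = L(\mathscr{P}(\reals))}$. If $j : V \rightarrow V[G]$ is elementary and $(V[G],\in,j) \models \ZF$, then $V[G] = V$ and $j$ is the identity.
\end{corollary}

\begin{proof}
$V[G]$ has the same theory as $V$, and it has the same reals by Corollary \ref{global version}. In the first case, this gives $V[G] = V$. In the second case, Ikegami and Trang \cite[Theorem 3.1]{IkegamiTrang} showed that a forcing which increases $\Theta$ destroys $\AD$. So $\Theta^V = \Theta^{V[G]}$. By Corollary \ref{sets of reals}, $G$ adds no sets of reals, and again $V[G] = V$. Schlutzenberg \cite{Schlutzenberg} showed that if $j : V \rightarrow V$ is a nontrivial elementary embedding with $(V,\in,j) \models \ZF$, then $V \neq \HOD(X)$ for every set $X$. Here $V = \HOD(V_{\omega + \omega})$, so $j$ is the identity.
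\end{proof}

\section{Necessity of the Hypotheses}\label{necessity}

This section verifies the last two examples of the introduction. The first fact shows that $\AD$ can not be replaced by $\AC$ in Theorem \ref{main theorem}. Its proof is the usual lifting argument.

\begin{fact}\label{ZFC example}
Assume $\ZFC$ and that there is a nontrivial elementary $i : V_\mu \rightarrow V_\mu$ for some limit ordinal $\mu$. Then over some forcing extension of $V$, there is a long generic embedding with critical point $\omega_1$.
\end{fact}

\begin{proof}
Let $\kappa$ be the critical point of $i$. Let $g$ be $\Coll(\omega,{<}\kappa)$-generic over $V$, let $\bbP = \Coll(\omega,[\kappa,i(\kappa)))$, and let $G$ be $\bbP$-generic over $V[g]$. Then $g \times G$ is generic for $i(\Coll(\omega,{<}\kappa))$, and $i$ fixes each condition in $g$. So $j(\tau[g]) = i(\tau)[g \times G]$ defines an elementary embedding $j : V[g]_\mu \rightarrow V[g][G]_\mu$ which belongs to $V[g][G]$. Its critical point is $\kappa = \omega_1^{V[g]}$. Since $\rk(\bbP) < j(\kappa + \omega)$ and $i(i(\kappa)) < \mu$ is inaccessible in $V[g]$, the ordinal $\lambda = \kappa + \omega$ witnesses that $j$ is long.
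\end{proof}

The next fact shows that genericity is needed in Corollary \ref{global version}. It adapts the construction by which Vickers and Welch \cite{VickersWelch} embed an inner model into the universe in $\ZFC$. Its determinacy hypothesis holds in the presence of sufficiently many Woodin cardinals.

\begin{fact}\label{nongeneric example}
Assume $\ZFC$. Let $U$ be a normal measure on $\delta$ and suppose $L(\reals)[U] \models \AD$. Then there are transitive models $M \subseteq M'$ of height $\delta$ and an elementary $j : M \rightarrow M'$ with critical point $\omega_1^M$ so that $(M',\in,j) \models \ZF + \AD$.
\end{fact}

\begin{proof}
Let $K = L(\reals)[U]$ and $M' = K \cap V_\delta$. Since $\delta$ is inaccessible, $(M',\in,A) \models \ZF + \AD$ for every $A \subseteq M'$ in $K$. In $K$, there is a family $\langle <_x : x \in \reals\rangle$ of wellorderings whose fields cover $M'$. Let $\mathfrak{A}$ be $(M',\in)$ with a predicate for this family.

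For $s \in [\delta]^n$, let $t^n_n(s)$ be the type of $s$ in $\mathfrak{A}$ with real parameters. There are fewer than $\delta$ such types. For $k < n$ and $s \in [\delta]^k$, let $t^n_k(s)$ be the value of $t^n_{k + 1}(s \cup \{\xi\})$ for $U$-almost all $\xi$. Let $I$ be the set of $\xi < \delta$ so that $t^n_{k + 1}(s \cup \{\xi\}) = t^n_k(s)$ for all $k < n < \omega$ and $s \in [\xi]^k$. Then $I \in K$, $I \in U$ by normality, and $I$ is a set of indiscernibles for $\mathfrak{A}$ with real parameters.

Suppose a formula with parameters from $\reals$ and an increasing tuple from $I$ has a witness in the field of $<_x$. By indiscernibility, the same $x$ works for every increasing tuple from $I$ of that length. So one can find a countable $\sigma \subseteq \reals$ such that every formula with parameters from $\sigma \cup I$ which has a witness in $\mathfrak{A}$ has one in the field of $<_x$ for some $x \in \sigma$. Let $X$ be the set of elements definable in $\mathfrak{A}$ from parameters in $\sigma \cup I$. Then $X \in K$, and $X \prec \mathfrak{A}$ because $<_x$-least witnesses are definable. A real in $X$ does not depend on which indiscernibles are used in its definition, so $X \cap \reals$ is countable.

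Let $j : M \rightarrow M'$ be the inverse of the transitive collapse of $X$. Then $j \in K$, $M \subseteq M'$, and $M$ has height $\delta$. Since $M$ has countably many reals, $\omega_1^M < \omega_1 = j(\omega_1^M)$. So $\omega_1^M$ is the critical point of $j$.
\end{proof}

\begin{question}\label{critical point Theta}
Assume $\ZF + \AD$. Can a long generic embedding have critical point $\Theta^V$?

By Corollary \ref{sets of reals}, a negative answer would show that $V$ and $W$ always have the same sets of reals.
\end{question}

If the critical point of $j : V \rightarrow V[G]$ is above $\Theta$, then $V$ and $V[G]$ have the same sets of reals and $j$ fixes all of them. Refuting this last case of Question \ref{main question} would include showing that $\AD$ is inconsistent with a Reinhardt cardinal.

\end{document}
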